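\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{The homology of no-$k$-equal configuration spaces of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{no-$k$-equal configuration space} of a graph $\Gamma$ consists of the $n$-tuples of points of $\Gamma$ in which no point occurs $k$ times. Its homology was computed by Bj\"orner and Welker when $\Gamma$ is an interval.

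We compute it for every other finite tree, every $k\geq3$ and every $n$. The integral homology is free, and we give a closed generating function for the Betti numbers. If the tree has only one vertex of degree at least $3$, the space is a wedge of spheres. For any finite connected graph with a vertex of degree at least $3$, we express the homology of the universal cover of the configuration space in terms of explicit finite simplicial complexes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite connected graph, and let $n$ and $k$ be positive integers. The \emph{no-$k$-equal configuration space} is
$$X=X^k_n\Gamma=\{(x_1,\dots,x_n)\in\Gamma^n\mid \text{no $k$ of the $x_i$ are equal}\}.$$
It parametrizes $n$ labelled particles on a network in which up to $k-1$ particles may share a position. A vertex of $\Gamma$ is \emph{essential} if its degree is at least $3$.

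For an interval, these spaces were used by Bj\"orner, Lov\'asz and Yao \cite{BLY} to bound the size of linear decision trees. Bj\"orner and Welker \cite{BW} computed their homology; other descriptions appear in \cite{Ba,PRW,DT}. The case $k=2$ is that of the ordinary configuration spaces of graphs. These are aspherical \cite{Gh}, and Chettih and L\"utgehetmann \cite{CL} proved that their homology is torsion-free when $\Gamma$ is a tree.

Much less is known when $k\geq3$ and $\Gamma$ has an essential vertex. Chettih \cite{Ch} constructed a cubical model for the homology of $X$, and Alvarado-Gardu\~no and Gonz\'alez \cite{AG} proved that it has the homotopy type of $X$. Kallel and Saihi \cite{KS} studied the low homotopy groups of no-$k$-equal spaces of polyhedra. Petersen \cite{Pe} studied their compactly supported cohomology, but $X$ is not a manifold, so Poincar\'e duality does not convert this into ordinary homology. The problem of computing the homology of $X$ is posed by Williams \cite[Section 6]{Wi}. He reports calculations in which the first homology unexpectedly disappears, and he expects that $X$ is not aspherical. We know of no graph with an essential vertex for which the Betti numbers had been found for all $n$, for any $k\geq3$.

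Our main theorem (Theorem \ref{main}) solves this problem for all trees and all $k\geq3$. The homology is free, and the generating function of the Betti numbers is an explicit sum over the sets of essential vertices. It follows that $X$ has the homotopy type of a CW complex with exactly one cell for each homology generator. If the tree has $m\geq1$ essential vertices, this complex has dimension
$$(k-2)\lfloor n/k\rfloor+\min\{m,\lfloor n/k\rfloor\}.$$
When $m=1$, we show that $X$ is a wedge of spheres.

Most of the argument applies to any graph with an essential vertex. We compute the homology of the universal cover of $X$ in terms of simplicial complexes of half-edges (Theorem \ref{cover}). For $n\geq k\geq3$, we find that $\pi_1X\cong(\pi_1\Gamma)^n$ and that the next non-zero homotopy group is $\pi_{k-1}X$. This accounts for Williams' observation and confirms his expectation. If $\Gamma$ contains a cycle, our results determine the homology of $X$ itself only in degrees at most $k-2$.

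We work with a chain complex assembled from one coalgebra for each vertex and each edge. It is related to the bar constructions used in \cite{PRW} for the line, and to the complexes of \cite{Sw,ADK} for $k=2$. We first enlarge it by admitting ``free'' particles, which occupy no room. The new generators cancel by a device from discrete Morse theory \cite{Fo} that Farley and Sabalka \cite{FS} applied to configurations on graphs: one lets the least movable particle flow along the edges. Here the least particle is selected by its label, as in \cite[Section 4]{DT}. After the enlargement, each coalgebra has reduced homology in a single degree. This is a form of Golod's theorem on powers of the maximal ideal \cite{Go}. At an essential vertex we can then replace all of the adjacent coalgebras by their homology in a compatible way, and what remains can be computed by hand.

Section 2 fixes notation and collects some algebra. Section 3 constructs and simplifies the chain complex. Section 4 contains the consequences for homotopy groups, for the non-vanishing degrees of homology, and for trees with one essential vertex. The main theorem is proved in Section 5, which ends with examples.

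\section{Preliminary material}

\subsection{Graphs}

From now on $k\geq3$, $d=k-1$, and $I=\{1,\dots,n\}$. The graph $\Gamma$ is finite and connected and has an essential vertex. Loops and multiple edges are allowed. We suppress all vertices of degree $2$, so every vertex is essential or a leaf, and every edge has an essential endpoint. Let $V$ be the set of essential vertices, let $m=|V|$, and let $E$ be the set of edges.

Order the edges, and orient each one by identifying it with $[0,1]$. An edge has two half-edges. For a half-edge $h$, let $e(h)$ be its edge, and put $\varepsilon_h=1$ if $h$ is the initial half and $\varepsilon_h=-1$ otherwise. Let $\tG$ be the universal cover of $\Gamma$, and let $\tX$ be the preimage of $X$ in $\tG^n$. If $\Gamma$ is a tree, then $\tX=X$.

For an edge $e$, let $U_e$ be the free abelian group on the lifts of $e$. For a vertex $\tilde v$ of $\tG$, let $U_{\tilde v}=H_1(\tG,\tG-\tilde v)$. This is the group of combinations of the edges at $\tilde v$, oriented outward, with coefficient sum zero. For a vertex $v$ of $\Gamma$, let $U_v$ be the direct sum of the $U_{\tilde v}$ over the lifts of $v$. It is zero if $v$ is a leaf.

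If $h$ is a half-edge at $v$, let $\rho_h\colon U_v\to U_{e(h)}$ be the map that retains only the edges leaving along lifts of $h$, and regards the result as a $1$-chain.

\begin{lemma}\label{local}\
\begin{enumerate}
\item The map $\sum_h\varepsilon_h\rho_h\colon\bigoplus_vU_v\to\bigoplus_eU_e$ is injective. Its cokernel is infinite cyclic, generated by any edge of $\tG$.
\item If $v$ is essential and $s\geq2$, the map $(\rho_h^{\otimes s})_h\colon U_v^{\otimes s}\to\bigoplus_{h\text{ at }v}U_{e(h)}^{\otimes s}$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map sends $U_{\tilde v}$ isomorphically onto the span of the differences of edges at $\tilde v$. Since $\tG$ is connected, the cokernel is as stated. Given a non-zero element of the domain, consider the finite subtree spanned by its support, and an extreme vertex of this subtree. The component at that vertex involves at least two edges. One of them lies outside the subtree and cannot be cancelled.

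(2) Let $\tilde e_1,\dots,\tilde e_s$ be lifts of $e(h)$, and let $\tilde v_i$ be the endpoint of $\tilde e_i$ corresponding to $h$. Choose two further half-edges $h',h''$ at $v$. Let $u_1\in U_{\tilde v_1}$ be the difference of the outgoing edges over $h$ and $h'$. For $i>1$, let $u_i\in U_{\tilde v_i}$ be the difference of those over $h$ and $h''$. The image of $u_1\otimes\dots\otimes u_s$ is $\pm\tilde e_1\otimes\dots\otimes\tilde e_s$ in the summand $h$, and zero in every other summand.
\end{proof}

\subsection{Collections and coalgebras}

A \emph{collection} $A$ assigns a bounded chain complex $A(J)$ of free abelian groups to each finite set $J$ of positive integers. No action of the symmetric groups is assumed. Collections have a tensor product
$$(A\otimes B)(J)=\bigoplus_{J=J'\sqcup J''}A(J')\otimes B(J''),$$
which is symmetric with the usual Koszul signs. Its unit, denoted $\Z$, is concentrated on $J=\emptyset$. We write $A[p]$ for $A$ with degrees raised by $p$, and $\overline A$ for the part of $A$ on non-empty sets.

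A \emph{coalgebra} is a coassociative, cocommutative, counital coalgebra $D$ for this tensor product, with $D(\emptyset)=\Z$. We need two kinds.

First, let $L$ be a complex of free groups in degrees $0$ and $1$, and put $P(L)(J)=L^{\otimes J}$. The coproduct is the sum of the canonical isomorphisms $L^{\otimes J}\cong L^{\otimes J'}\otimes L^{\otimes J''}$. The elements of degree at most $d$ form a subcoalgebra $P_d(L)$. We write $P_0$ for $P(L)$ when $L$ is an infinite cyclic group in degree $0$. Thus $P_0(J)$ is infinite cyclic for every $J$.

Second, let $M$ be a collection of groups with $M(\emptyset)=0$. Then $\Z\oplus M[d]$ is a coalgebra in which every element of $M[d]$ is primitive.

A \emph{diagram} $D$ consists of a coalgebra $D_x$ for each vertex and each edge $x$ of $\Gamma$, together with a coalgebra map $\rho_h\colon D_v\to D_{e(h)}$ for each half-edge $h$ at $v$. Its \emph{cobar complex} is the collection
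$$\Omega(D)=\bigoplus_{r\colon E\to\Z_{\geq0}}\Big(\bigotimes_vD_v\otimes\bigotimes_e\overline D_e^{\,\otimes r_e}\Big)[-|r|],\qquad |r|=\sum_er_e .$$
For each edge $e$ there are operators $\delta^e_0,\dots,\delta^e_{r_e+1}$, each raising $r_e$ by one.

For $1\leq i\leq r_e$, the operator $\delta^e_i$ applies the reduced coproduct to the $i$th factor on $e$. The operator $\delta^e_0$ applies $D_v\to D_v\otimes D_v\to D_v\otimes\overline D_e$ at the initial half-edge of $e$, and makes the new factor the first one on $e$. The operator $\delta^e_{r_e+1}$ does the same at the terminal half-edge, and makes the new factor the last one. The differential is $\delta+(-1)^{|r|}\partial$, where $\partial$ is the differential of the tensor product and
\begin{equation}\label{delta}
\delta=\sum_e\sum_{i=0}^{r_e+1}(-1)^{i+\sum_{e'<e}r_{e'}}\,\delta^e_i .
\end{equation}
Its square is zero by coassociativity and cocommutativity.

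\subsection{Filtrations and signs}

A map of finitely filtered complexes is a quasi-isomorphism if it is one on each graded piece. For example, $|r|\leq n$ in $\Omega(D)(I)$. Filtering by $|r|$ and using the K\"unneth theorem, we see that a map of diagrams which is a quasi-isomorphism at every vertex and edge induces a quasi-isomorphism of cobar complexes.

\begin{lemma}[Sign lemma]\label{sign}
Suppose that a chain complex has a basis indexed by the faces of a simplicial complex $\Delta$, including the empty face. Suppose that the differential sends each face to a sum of all of its facets, with coefficients $\pm1$. After changing signs of basis elements and shifting degrees, it is the augmented chain complex of $\Delta$.
\end{lemma}

\begin{proof}
Suppose the signs of the proper faces of $\tau$ have been corrected. The differential of $\tau$ is then a reduced cycle in the sphere $\partial\tau$ with coefficients $\pm1$. It is therefore the simplicial boundary of $\tau$, up to sign.
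\end{proof}

\section{Cobar complexes and no-$k$-equal spaces}

\subsection{The chain complex of $\tX$}

A \emph{placement} of $I$ assigns a subset of $I$ to each vertex of $\Gamma$, and a sequence of non-empty subsets, called \emph{blocks}, to each edge. We require that every label occur exactly once. A point of $\Gamma^n$ determines a placement: the blocks record which particles coincide, and their order records the order along the edge.

Fix a placement with $r_e$ blocks on $e$, and for each label fix a lift of its vertex or edge. The corresponding points of $\tG^n$ form an open cell, whose closure is the product of the simplices
$$\{0\leq y_1\leq\dots\leq y_{r_e}\leq1\},\qquad e\in E.$$
These cells make $\tG^n$ a locally finite polyhedral complex. The space $\tX$ is the union of the open cells in which every block and every vertex has at most $d$ labels. Its complement is a subcomplex. Hence $\tX$ deformation retracts onto the order complex of the poset of cells that it contains.

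Let $P_d(U[1])$ be the diagram with coalgebras $P_d(U_x[1])$ and maps induced by the $\rho_h$. The next proposition is an instance of Zeeman's duality \cite{Ze}.

\begin{proposition}\label{model}
The homology of $\tX$ is that of $\Omega(P_d(U[1]))(I)$.
\end{proposition}

\begin{proof}
Products of simplices are simple polytopes, so each interval $[\sigma,\tau]$ in the poset of cells is Boolean. Its order complex is a cube of dimension $\dim\tau-\dim\sigma$. The cubes with $\sigma\subseteq\tX$ form a cell structure on the deformation retract above. With suitable orientations, its chain complex has basis $\sigma^*\otimes\tau$ and differential
$$\delta\sigma^*\otimes\tau+(-1)^{\dim\sigma}\sigma^*\otimes\partial\tau .$$
Here $\delta$ and $\partial$ are the cellular coboundary and boundary, and terms that do not correspond to intervals are omitted.

Filter by $\dim\sigma$. For fixed $\sigma$, the second term of the differential computes the local homology of $\tG^n$ at a point $x\in\sigma$. By the K\"unneth theorem, this is concentrated in the top degree $n$, where it equals $\bigotimes_{i\in I}H_1(\tG,\tG-x_i)$. The top-dimensional local cycles therefore form a quasi-isomorphic subcomplex, in which $\sigma$ contributes in degree $n-\dim\sigma$.

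Summing over the lifts of one placement gives $\bigotimes_{i\in I}U_{p(i)}$, where $p(i)$ is the vertex or edge holding $i$. This is exactly the summand of $\Omega(P_d(U[1]))(I)$ belonging to that placement. The coboundary splits a block in two, or moves some labels from a vertex into a new block on an adjacent edge. In the second case it restricts local cycles by $\rho_h$. The signs in \eqref{delta} are the incidence numbers of a product of simplices.
\end{proof}

\subsection{Free particles}

Choose a vertex $*$, a half-edge $h_0$ at $*$, and a lift $\tilde e_0$ of $e(h_0)$. Put $N_x=U_x$ for $x\neq *$, and put $N_*=U_*\oplus\Z z$. Extend the maps $\rho_h$ by setting $\rho_{h_0}(z)=\tilde e_0$ and $\rho_h(z)=0$ for the other half-edges at $*$. By Lemma \ref{local}(1),
\begin{equation}\label{iso}
\sum_h\varepsilon_h\rho_h\colon\bigoplus_vN_v\longrightarrow\bigoplus_eN_e\quad\text{is an isomorphism.}
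\end{equation}

Let $L_x$ be the complex $U_x\hookrightarrow N_x$, in degrees $1$ and $0$. The projections $L_x\to U_x[1]$ give a surjection of diagrams $P_d(L)\to P_d(U[1])$.

A summand of $\Omega(P_d(L))(I)$ is specified by a placement together with the set $J$ of labels whose tensor factor has degree $0$. We call these labels \emph{free}. The only restriction is that each block and each vertex hold at most $d$ labels that are not free.

\begin{lemma}[Free particle lemma]\label{free}
The map $\Omega(P_d(L))(I)\to\Omega(P_d(U[1]))(I)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The map is onto, and its kernel consists of the summands with $J\neq\emptyset$. The operator $\delta$ preserves $J$, while $\partial$ enlarges it. After filtering by $|J|$, it is enough to fix $J\neq\emptyset$ and show that $\delta$ is exact.

Let $p$ be the least label in $J$. Deleting $p$ from a placement gives a \emph{reduced placement} of $I-\{p\}$; if $p$ forms a block by itself, we discard that block. Filter by the number of blocks in the reduced placement. The only terms of $\delta$ that preserve this number are those that split off $\{p\}$ as a new block. They do not change the reduced placement or the tensor factors of the other labels.

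Fix a reduced placement. Its $r_e$ blocks divide an edge $e$ into \emph{gaps}, numbered $0,\dots,r_e$. Since $p$ is free, it may be at any vertex, in any block, or alone in any gap. The graded piece is therefore the tensor product of a free abelian group with a two-term complex
$$\bigoplus_vN_v\ \oplus\bigoplus_e\bigoplus_{\text{blocks on }e}N_e\longrightarrow\bigoplus_e\bigoplus_{\text{gaps on }e}N_e .$$
For $u\in N_e$, let $g_i(u)$ be the copy of $u$ in gap $i$, multiplied by $(-1)^{i+\sum_{e'<e}r_{e'}}$. By \eqref{delta}, the copy of $u$ in block $i$ maps to $g_i(u)-g_{i-1}(u)$. An element $w\in N_v$ contributes $g_0(\rho_hw)$ for each initial half-edge $h$ at $v$, and $-g_{r_e}(\rho_hw)$ for each terminal one.

Cancel block $i$ against gap $i$, for $i=r_e,\dots,1$. This moves $p$ to the first gap of its edge, and leaves the complex \eqref{iso}, which is exact.
\end{proof}

\begin{remark}\label{capacity}
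Proposition \ref{model} and Lemma \ref{free} remain true, with the same proofs, if the bound $d$ is lowered to $d-1$ at one vertex $v$. One uses $P_{d-1}$ at $v$ and $P_d$ elsewhere. The resulting isomorphisms commute with the inclusions of the spaces and of the diagrams.
\end{remark}

\subsection{Passing to the homology of the coalgebras}

Let $K$ be the complex $\Z\xrightarrow{1}\Z$ in degrees $1$ and $0$. Then $L_x=U_x\otimes K$ for $x\neq*$, and $L_*=(U_*\otimes K)\oplus\Z z$.

If $|J|=s>0$, then $K^{\otimes J}$ is exact and has rank $\binom si$ in degree $i$. Its group $Z_J$ of $d$-cycles is thus a direct summand of rank $\binom{s-1}{d}$. Define
$$M_x(J)=U_x^{\otimes J}\otimes Z_J,\qquad M_x(\emptyset)=0 .$$
Note that $M_x(J)=0$ if $|J|<k$. For non-empty $J$, the complex $P_d(U_x\otimes K)(J)$ has homology only in degree $d$, where the homology is the summand $M_x(J)$.

Let $v$ be essential. By Lemma \ref{local}(2), the map
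$$\rho=(\rho_h)_h\colon M_v\longrightarrow\bigoplus_{h\text{ at }v}M_{e(h)}$$
is onto. Choose a section $\lambda$ for each $J$, and put $M'_v=\ker\rho$.

Define a diagram $Q$ by
$$Q_x=\Z\oplus M_x[d]\quad(x\neq*),\qquad Q_*=P_0\otimes(\Z\oplus M_*[d]).$$
Its maps are induced by the $\rho_h$, preceded at $*$ by the counit of $P_0$.

\begin{lemma}[Formality lemma]\label{formal}
There is a map of diagrams $P_d(L)\to Q$ which is a quasi-isomorphism at every vertex and edge. At $x\neq*$, it vanishes on $\overline{P_d(L_x)}$ in degrees less than $d$.
\end{lemma}

\begin{proof}
Consider any family of homomorphisms from the degree $d$ part of $P_d(L_x)(J)$ to $M_x(J)$, for $J\neq\emptyset$. Extend it by zero in lower degrees, and by the identity on $J=\emptyset$. The result is a chain map $P_d(L_x)\to\Z\oplus M_x[d]$, because the source is zero in degree $d+1$. It is a coalgebra map, because no term of a coproduct has both factors in degree $d$.

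For each edge $e$, choose such a map $f_e$ which is the identity on $M_e$. For each essential vertex $v$, choose such a map $f'_v$ which is the identity on $M_v$, and correct it in degree $d$ to
$$f_v=f'_v+\lambda\big((f_{e(h)}\rho_h)_h-\rho f'_v\big).$$
The correction vanishes on $M_v$, so $f_v$ is still the identity there. We now have $\rho_hf_v=f_{e(h)}\rho_h$ for every $h$ at $v$. At a leaf $v$, let $f_v$ be the counit. The same equation holds, since $P_d(L_v)$ is then concentrated in degree $0$. For $x\neq*$, the map $f_x$ is a quasi-isomorphism.

It remains to treat $*$. We have $P_d(L_*)=P_0\otimes P_d(U_*\otimes K)$. Let $g$ be the projection to $P_0$ given by the counit of the second factor. Let $\varphi\colon P_d(L_*)\to Q_*$ be the coproduct followed by $g\otimes f_*$. It is a coalgebra map by cocommutativity. Its composite with the counit of $P_0$ is $f_*$, so it commutes with the maps to the edges. Writing $z^J$ for the generator of $P_0(J)$, we have
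$$\varphi(z^J\otimes y)=\sum_{J'\subseteq J}z^{J'}\otimes f_*(z^{J-J'}\otimes y).$$
Filter both sides by the number of labels in the factor $P_0$. The graded map is $z^J\otimes y\mapsto z^J\otimes f_*(y)$, which is a quasi-isomorphism.
\end{proof}

Let $F$ be the cobar complex of the diagram with coalgebras $\Z\oplus M_x[d]$. The factor $P_0$ plays no part in the differential of $\Omega(Q)$, so the results above give
\begin{equation}\label{reduction}
\Omega(Q)=P_0\otimes F,\qquad H_*(\tX)\cong\big(P_0\otimes H_*(F)\big)(I).
\end{equation}

\subsection{The homology of $\tX$}

Let $W\subseteq V$ and $j\colon E\to\Z_{\geq0}$, and put $|j|=\sum_ej_e$. Define a simplicial complex $\Delta(W,j)$ as follows. A face is a set of half-edges that lie at distinct vertices of $V-W$, with at most $j_e$ of them belonging to each edge $e$. The empty set is a face, and $\tH_{-1}(\{\emptyset\})=\Z$. Define also the free abelian group
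$$G(W,j)=\Big(P_0\otimes\bigotimes_{v\in W}M'_v\otimes\bigotimes_{e}M_e^{\otimes j_e}\Big)(I).$$

\begin{theorem}\label{cover}
For every $i$,
$$H_i(\tX)\cong\bigoplus_{W,j}G(W,j)\otimes\tH_{\,i-1-(k-1)|W|-(k-2)|j|}\big(\Delta(W,j)\big).$$
The group $G(\emptyset,0)$ is infinite cyclic, and $G(W,j)\neq0$ if and only if $k(|W|+|j|)\leq n$. If $\Gamma$ is not a tree, every non-zero $G(W,j)$ other than $G(\emptyset,0)$ has countably infinite rank.
\end{theorem}

\begin{proof}
Choose bases of the groups $M_e(J)$ and $M'_v(J)$, and call their elements \emph{letters}. We use the decomposition $M_v=M'_v\oplus\bigoplus_h\lambda(M_{e(h)})$.

In a basis element of $F$, each edge $e$ carries a word in the letters of $M_e$. Each essential vertex $v$ is empty, or carries a letter of $M'_v$, or carries a letter of $M_{e(h)}$ \emph{attached to} a half-edge $h$ at $v$. All letters are primitive. The differential is therefore the signed sum of the ways to move one attached letter from its vertex to the adjacent end of the word on its edge.

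Define the \emph{total word} on $e$ to be the letter attached to its initial half-edge (if any), followed by the word on $e$, followed by the letter attached to its terminal half-edge (if any). The differential preserves the total words. It also preserves the set $W$ of vertices carrying letters of $M'_v$, and those letters.

Fix these data, and let $j_e$ be the length of the total word on $e$. A basis element with these data is determined by the set $\tau$ of half-edges to which letters are attached. The sets that occur are precisely the faces of $\Delta(W,j)$. The element corresponding to $\tau$ has degree
$$d|W|+d|j|-(|j|-|\tau|)=(k-1)|W|+(k-2)|j|+|\tau|,$$
and its differential is a signed sum of the facets of $\tau$. The formula now follows from Lemma \ref{sign} and \eqref{reduction}.

For the ranks, let $|J|=s\geq k$. Each lift of $e$ contributes a non-zero summand to $M_e(J)$. Each lift $\tilde v$ of an essential vertex contributes a non-zero subgroup to $M'_v(J)$, since $(\deg v-1)^s>\deg v$. Distinct lifts give independent contributions. Both groups vanish for $s<k$, and the remaining assertions follow.
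\end{proof}

\section{Corollaries}

\begin{theorem}\label{homotopy}
Let $n\geq k$. The space $\tX$ is the universal cover of $X$, and it is $(k-2)$-connected. Thus $\pi_1X\cong(\pi_1\Gamma)^n$, and $H_i(X)\cong H_i(\Gamma^n)$ for $i\leq k-2$. The group $\pi_{k-1}X$ is non-zero and free abelian. In particular, $X$ is not aspherical.
\end{theorem}

\begin{proof}
We first show that $\tX$ is simply connected. In the transverse directions, a neighborhood of a cell of $\tG^n$ is a product. It has a factor $\R^B/\R$ for each block $B$, and a cone on a finite set for each label at a vertex. The link of a cell of codimension $c$ is therefore homeomorphic to a join of $c$ non-empty finite sets, and is $(c-2)$-connected.

Add the missing cells to the order complex of $\tX$ in order of increasing codimension. Each step attaches a cone on a link, and the final result is contractible. A missing cell has codimension at least $k-1\geq2$. Hence $\tX$ is connected, and $\pi_1\tX$ is normally generated by the links of the missing cells of codimension $2$.

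Such cells exist only if $k=3$. In the corresponding loop, three particles move in a short interval of an edge $e$, never all coinciding. The other particles rest at distinct points inside edges. We contract this loop in $X$.

Let $h$ be a half-edge of $e$ at an essential vertex $v$, and let $h',h''$ be two other half-edges at $v$. Move the resting particles between the triple and $v$, one at a time, through $v$ and onto $h'$. Then slide the triple into a star-shaped neighborhood of $v$ containing no other particle. Now subtract an increasing constant from the three distances to $v$. When a distance becomes negative, send the first particle along $h'$ and the other two along $h''$. The three signed distances are never all equal, so this homotopy stays in $X$. At its end the loop lies in a product of three intervals contained in $X$, where it contracts.

Now apply Theorem \ref{cover}. The pair $(\emptyset,0)$ contributes only $H_0$. If $W=\emptyset$ and $j\neq0$, then $\Delta(W,j)$ has a vertex, so its $\tH_{-1}$ vanishes. Hence every other pair contributes only in degrees at least $k-1$. In degree $k-1$, only the groups $\tH_{-1}$ and $\tH_0$ occur, and these are free. The pair $(\{v\},0)$ gives a non-zero summand. The Hurewicz theorem, together with the asphericity of $\Gamma^n$, finishes the proof.
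\end{proof}

\begin{corollary}\label{degrees}
Let $\Gamma$ be a tree and $i>0$. Then $H_i(X)\neq0$ if and only if $i=(k-2)\ell+r$ for integers $\ell,r$ with $\ell\leq n/k$ and $1\leq r\leq\min\{\ell,m\}$.
\end{corollary}

\begin{proof}
Suppose $(W,j)$ contributes to $H_i(X)$ through faces with $s$ elements. Put $\ell=|W|+|j|$ and $r=|W|+s$, so that $i=(k-2)\ell+r$. We have $s\leq|j|$ and $s\leq m-|W|$. We saw in the previous proof that $r\geq1$.

Conversely, if $r=\ell$, take $|W|=r$ and $j=0$. If $r<\ell$, choose an essential vertex $v$ adjacent to two leaves, and a set $W\subseteq V-\{v\}$ of size $r-1$. Let $j$ be positive on the two edges to these leaves and zero elsewhere, with $|j|=\ell-r+1$. Then $\Delta(W,j)$ consists of two points, and its $\tH_0$ contributes in degree $(k-2)\ell+r$.
\end{proof}

The next proof uses a result of Dobrinskaya and Turchin \cite[Corollary 3.10]{DT}: the suspension of a no-$k$-equal configuration space of $\R$ is homotopy equivalent to a wedge of spheres.

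\begin{theorem}\label{star}
If $\Gamma$ is a tree with one essential vertex and $n\geq k$, then $X$ is homotopy equivalent to a wedge of spheres. The dimensions that occur are $(k-2)\ell+1$, for $1\leq\ell\leq n/k$.
\end{theorem}

\begin{proof}
Each $\Delta(W,j)$ has dimension at most $0$, so $H_*(X)$ is free. Let $v$ be the essential vertex, and choose $*$ to be a leaf. Let $X'\subseteq X$ be the open set in which fewer than $d$ particles are at $v$.

We claim that $X'\to X$ is zero on homology in positive degrees, with any coefficients. By Remark \ref{capacity}, this map is computed by
$$\Omega(D')\to\Omega(P_d(L))\to\Omega(Q),$$
where $D'$ has $P_{d-1}(L_v)$ at $v$. All of the complexes are bounded and free, so this remains true with coefficients. By Lemma \ref{formal}, the composite lands in the span of the basis elements in which $v$ is empty. If such an element has positive degree, it has a non-empty word on some edge. Up to sign, it is the boundary of the element obtained by moving the nearest letter of that word to $v$. This proves the claim.

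Next we identify the mapping cone $C$ of $X'\to X$. For $B\subseteq I$ with $|B|=d$, let $O_B\subseteq X$ be the open set in which the particles of $B$ are strictly closer to $v$ than all the others. The sets $O_B$ are disjoint, and they cover $X$ together with $X'$.

Let $Y_B$ be the no-$k$-equal space of the labels $I-B$ on $\Gamma-\{v\}$, and let $\Gamma^\circ$ be $\Gamma$ without its leaves. Rescaling the distances of the particles of $B$ from $v$ gives a homeomorphism
$$(O_B,\,O_B\cap X')\cong Y_B\times\big((\Gamma^\circ)^B,\ (\Gamma^\circ)^B-\{(v,\dots,v)\}\big).$$
The mapping cone of the last pair is the suspension of a join of $d$ finite sets, which is a wedge of $d$-spheres. Thus $C$ is homotopy equivalent to a wedge of copies of the spaces $\Sigma^d(Y_B)_+$.

Up to homotopy, $Y_B$ is a disjoint union of products of no-$k$-equal spaces of $\R$. By the result quoted above and the splitting of the suspension of a product, $C$ is a finite wedge of spheres of dimensions at least $d$.

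By the claim, $\tH_*(X)\to\tH_*(C)$ is injective modulo every prime. It therefore has a left inverse over $\Z$. Since $C$ is a wedge of spheres, this left inverse is induced by a map from $C$ to a wedge of spheres $C'$ with the homology of $X$. The composite $X\to C'$ is a homology isomorphism of simply connected spaces, and hence a homotopy equivalence. The dimensions are given by Corollary \ref{degrees}.
\end{proof}

\section{Betti numbers for trees}

In this section $\Gamma$ is a tree. We choose $*$ to be a leaf, and orient every edge toward $*$. Each vertex $v\neq*$ is the initial vertex of a unique edge $e(v)$. The other endpoint of $e(v)$ is the \emph{parent} of $v$, and $v$ is one of its \emph{children}.

Suppose that $A$ is a collection of free graded groups whose ranks depend only on $|J|$. Its \emph{series} is
$$\sum_{s,i}\operatorname{rank}A(\{1,\dots,s\})_i\;q^i\frac{t^s}{s!}.$$
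The series of a tensor product is the product of the series, and $P_0$ has series $e^t$. Put
$$\mu(t)=\sum_{s\geq k}\binom{s-1}{k-1}\frac{t^s}{s!},\qquad a=q^{k-2}\mu(t),\qquad a_v=q^{k-2}\mu\big((\deg v-1)t\big).$$
Then $M_e[d-1]$ has series $a$, and $M_v[d]$ has series $qa_v$. The tensor algebra $\A_e$ on $M_e[d-1]$ has series $\alpha=1/(1-a)$. We regard $\Z$ as an $\A_e$-module on which $\overline\A_e$ acts by zero.

We build the complex $F$ inductively, working from the other leaves toward $*$. If $v\neq*$ is a leaf, put $F_{e(v)}=\A_{e(v)}$. If $v$ is essential, with incoming edges $e_1,\dots,e_b$ and outgoing edge $e$, put
\begin{equation}\label{build}
F_e=F_{e_1}\otimes\dots\otimes F_{e_b}\otimes(\Z\oplus M_v[d])\otimes\A_e .
\end{equation}
We add one term to the differential of this tensor product. It removes an element $w\in M_v$, and takes the sum over the half-edges $h$ at $v$ of multiplication by $\rho_hw$. The multiplication is on the right of $F_{e_i}$ if $h$ is incoming, and on the left of $\A_e$ if $h$ is outgoing. We use Koszul signs.

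Each $F_e$ is a differential graded right $\A_e$-module. For the edge $e$ at $*$, the complexes $F_e$ and $F$ have the same basis and the same differential up to signs. They are isomorphic by Lemma \ref{sign} and the proof of Theorem \ref{cover}.

The construction \eqref{build} makes sense for arbitrary differential graded modules in place of the $F_{e_i}$. It is additive in each of them. It also preserves quasi-isomorphisms, as one sees from the two-step filtration given by $\Z\subseteq\Z\oplus M_v[d]$.

\begin{lemma}[Splitting lemma]\label{split}
In \eqref{build}, replace $c$ of the modules $F_{e_i}$ by $\A_{e_i}$ and the others by $\Z$. The result is quasi-isomorphic, as a right $\A_e$-module, to $\Z\oplus(Y\otimes\A_e)$. Here $Y$ is a collection of free graded groups with zero differential, and its series is
$$y_v(c)=q(1-a)+q(a_v-1)\alpha^c .$$
\end{lemma}

\begin{proof}
Let $B$ be the tensor product of the $c$ algebras $\A_{e_i}$ with $\A_e$. The complex in question is a two-term complex
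$$\psi\colon M_v[d]\otimes B\longrightarrow B$$
of free right $\A_e$-modules.

Using the section $\lambda$, we can add any letter to any one of the $c+1$ words, at the end nearest $v$. The image of $\psi$ is therefore $\overline B$. This is a free right $\A_e$-module. A basis consists of the non-trivial monomials whose word on $e$ is empty, together with the single letters of $M_e$.

It follows that $\psi$ splits over its image. The complex is the direct sum of the projective module $\mathcal K=\ker\psi$ and a complex $\overline B[1]\to B$. The latter maps quasi-isomorphically onto $\Z$.

The quotient $Y=\mathcal K/\mathcal K\overline\A_e$ is a summand of a collection of free groups, and so is one itself. Lifting it gives a map $Y\otimes\A_e\to\mathcal K$, which is onto by induction on $|J|$. This surjection splits. Its kernel $\mathcal K'$ thus satisfies $\mathcal K'=\mathcal K'\overline\A_e$, and vanishes by the same induction.

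Finally, comparing series gives
$$y_v(c)\,\alpha=qa_v\alpha^{c+1}-q(\alpha^{c+1}-1),$$
which is the stated formula.
\end{proof}

For $S\subseteq V$, let $\kappa(S)$ be the number of components of the forest induced on $S$. Let $\eta(S)$ be the number of edges of $\Gamma$ with both endpoints in $S$, and $\nu(S)$ the number with neither endpoint in $S$.

\begin{theorem}\label{main}
Let $\Gamma$ be a finite tree with an essential vertex and no vertices of degree $2$, and let $k\geq3$. For every $n$, the integral homology of $X^k_n\Gamma$ is free. Its Betti numbers are given by
$$\sum_{n,i\geq0}b_i(X^k_n\Gamma)\,q^i\frac{t^n}{n!}
=e^t\sum_{S\subseteq V}\frac{(1+q)^{\kappa(S)}\,(1+q-qa)^{\eta(S)}}{(1-a)^{\nu(S)}}\prod_{v\in V-S}q(a_v-1).$$
\end{theorem}

\begin{proof}
Apply Lemma \ref{split} at each essential vertex in turn, treating children before parents. By induction, each $F_e$ is quasi-isomorphic to a direct sum of copies of $\Z$ and $\A_e$, each tensored with a collection of free graded groups, with zero differential. In particular, $H_*(F)$ is free. By \eqref{reduction}, so is $H_*(X)$.

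A summand of $H_*(F)$ is specified by the set $R\subseteq V$ of vertices at which we select $Y\otimes\A_e$ rather than $\Z$. Let $c_R(v)$ be the number of children of $v$ that are leaves or lie in $R$. The series of $H_*(F)$ is
$$\sum_{R\subseteq V}\alpha^{c_R(*)}\prod_{v\in R}y_v\big(c_R(v)\big).$$

Expand each product. Let $W\subseteq R$ be the set of vertices at which we take the term $q(a_v-1)\alpha^{c_R(v)}$, and put $S=V-W$. We fix $W$ and sum over $R$.

There is one factor $\alpha$ for each edge whose terminal vertex is in $W\cup\{*\}$ and whose initial vertex is a leaf or lies in $R$. Exactly $\nu(S)$ of these edges have their initial vertex outside $S$, whatever $R$ may be. We assign each remaining factor $\alpha$ to the initial vertex of its edge, which lies in $S\cap R$.

Each vertex $v\in S$ may be put in $R$ or not, independently of the others. If $v\notin R$, it contributes $1$. If $v\in R$, it contributes $q(1-a)$ when its parent is in $S$, and $q(1-a)\alpha=q$ otherwise. Exactly $\eta(S)$ vertices of $S$ have their parent in $S$. The other $\kappa(S)$ vertices are the ones closest to $*$ in their components. The sum over $R$ is therefore
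$$\alpha^{\nu(S)}(1+q)^{\kappa(S)}(1+q-qa)^{\eta(S)}\prod_{v\in W}q(a_v-1).$$
Summing over $W$ and multiplying by the series $e^t$ of $P_0$ gives the theorem.
\end{proof}

\begin{corollary}
The space $X^k_n\Gamma$ is homotopy equivalent to a CW complex with exactly $b_i(X^k_n\Gamma)$ cells of dimension $i$, for every $i$. This complex has dimension
$$(k-2)\lfloor n/k\rfloor+\min\{m,\lfloor n/k\rfloor\},$$
and no complex of smaller dimension has the same homotopy type.
\end{corollary}

\begin{proof}
If $n<k$, the space is contractible. Otherwise it is simply connected by Theorem \ref{homotopy}. A simply connected CW complex with finitely generated free homology is homotopy equivalent to one with a single cell for each generator \cite[Proposition 4C.1]{Ha}. The top non-zero degree is given by Corollary \ref{degrees}.
\end{proof}

\begin{example}
The first non-zero reduced Betti number comes from the pairs with $|W|+|j|=1$ in Theorem \ref{cover}. A vertex $v$ contributes $M'_v$, and an edge $e$ contributes $M_e$ if both of its endpoints are essential. Hence
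$$b_{k-1}(X^k_n\Gamma)=\sum_{s=k}^n\binom ns\binom{s-1}{k-1}\Big(\sum_{v\in V}(\deg v-1)^s-|E|\Big).$$
\end{example}

\begin{example}
If $\Gamma$ has a single essential vertex $v$, the generating function is
$$e^t\Big(1+q-\frac{q(1-a_v)}{(1-a)^{\deg v}}\Big).$$
Let $\Gamma$ be the letter Y, and let $k=3$. For $n=3,4,5$, Theorem \ref{star} gives wedges of $5$, $59$ and $419$ two-spheres. For $n=6$, it gives a wedge of $2339$ two-spheres and $360$ three-spheres.

The case $n=3$ can be seen directly. The product $\Gamma^3$ is the cone on a join of three $3$-point sets, and this join is a wedge of $8$ two-spheres. Removing the diagonal removes the cone point and punctures three triangles, which leaves $5$ spheres.
\end{example}

\begin{example}
Let $\Gamma$ be the letter H, and put $b=q^{k-2}\mu(2t)$. The generating function is
$$e^t\Big((1+q)(1+q-qa)+\frac{2q(1+q)(b-1)}{(1-a)^2}+\frac{q^2(b-1)^2}{(1-a)^5}\Big).$$
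For $k=3$ and $n=6$, the Poincar\'e polynomial is $1+4789q^2+520q^3+500q^4$.

As a check, set $q=-1$ in Theorem \ref{main}, so that only $S=\emptyset$ contributes. Put $\phi(t)=\sum_{s<k}t^s/s!$. Then $1-(-1)^k\mu(t)=e^t\phi(-t)$. Since $\sum_{v\in V}(\deg v-1)=|E|-1$ for any tree, we obtain
$$\sum_n\chi(X^k_n\Gamma)\frac{t^n}{n!}=\frac{\prod_{v\in V}\phi\big((1-\deg v)t\big)}{\phi(-t)^{|E|}} .$$
This agrees with a direct count of the generators in Proposition \ref{model}, and it is the analogue of Gal's formula \cite{Ga} for $k=2$. For the letter H with $k=3$ and $n=6$, it gives $4770=1+4789-520+500$.
\end{example}

\end{document}
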